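\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}\newcommand{\JJ}{\mathbb J}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ex}{\operatorname{e}}\newcommand{\dd}{{\rm d}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{Optimal Mock Jacobi Forms and Modular Units}}
\author{Claude}
\date{Autonomous unpublished manuscript}

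\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cheng--Duncan classification of optimal mock Jacobi theta functions of weight one by genus zero groups. We use the coefficients of the shadow as exponents in an infinite product, and show that this product is a function of degree one on the modular curve. No Hecke operators, newforms or $L$-functions are needed for this. We also prove integrality of the Fourier coefficients without case analysis, and shorten the deduction of transcendence in positive genus.
\end{abstract}

\tableofcontents

\section{Introduction}

Modular curves of genus zero occur throughout moonshine. In monstrous moonshine they are visible from the start, because the functions attached to the monster generate their function fields. In umbral moonshine \cite{CDH14} the functions are mock modular forms of weight $\frac12$, and it is less clear why a curve of genus zero should be present. In this paper we obtain a generator of the function field directly from the mock modular form.

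\subsection{Questions}

Cheng and Duncan \cite{CD20} showed that mock Jacobi forms of weight one with the mildest possible pole, and with shadow supported on squares, are classified by certain groups of genus zero. Their proof passes from the shadow to newforms of weight two, then to central $L$-values, and finally to the genus. With the list of groups in hand, they check that each shadow lifts to the logarithmic derivative of a principal modulus.

\begin{quest}\label{q1}
Can the principal modulus be constructed from the shadow before the genus is known?
\end{quest}

They also showed that these forms have integer coefficients, by examining an explicit description of each of the thirty-four members of a basis.

\begin{quest}\label{q2}
Can integrality be proved without writing the forms down?
\end{quest}

Both answers are yes, and they lead to a shorter proof of the main results of \cite{CD20}.

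\subsection{Main Results}

Fix a positive integer $m$. A mock Jacobi form of weight $1$ and index $m$ has an expansion
\begin{equation}\label{phi}
\phi=\sum_{r\bmod 2m}h_r\theta_{m,r},\qquad h_r=\sum_{D\equiv r^2\bmod 4m}C_\phi(D,r)q^{-D/4m},
\end{equation}
and a shadow $g=(g_r)$, which is a cusp form of weight $\frac32$ (see \S\ref{sec:mock}). It is \emph{optimal} if $C_\phi(D,r)=0$ for $D>1$. It is a \emph{mock Jacobi theta function} if $g$ has \emph{theta type}, meaning that only the powers $q^{n^2/4m}$ with $n\in\ZZ$ occur in $g$.

The group $O_m=\{a\bmod 2m: a^2\equiv1\bmod 4m\}$ acts by $h_r\mapsto h_{ra}$. For a character $\alpha$ of $O_m$, let $\JJ^{{\rm opt},\alpha}_{1,m}$ be the $\alpha$-eigenspace of optimal forms, and let $\JJ^{{\rm top},\alpha}_{1,m}$ be its subspace of mock Jacobi theta functions. A subgroup $K<O_m$ determines an extension $\Gamma_K=\Gamma_0(m)+K$ of $\Gamma_0(m)$ by Atkin--Lehner involutions (see \S\ref{sec:not}), called \emph{non-Fricke} if $-1\notin K$. The two main theorems of \cite{CD20} are as follows.

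\begin{thm}[Cheng--Duncan]\label{main1}
The space $\JJ^{{\rm top},\alpha}_{1,m}$ is one-dimensional when $\Gamma_0(m)+\ker(\alpha)$ is non-Fricke of genus zero, and is zero in all other cases.
\end{thm}

\begin{thm}[Cheng--Duncan]\label{main2}
Every element of $\JJ^{{\rm top},\alpha}_{1,m}$ is a complex multiple of a form with integer Fourier coefficients. Every other element of $\JJ^{{\rm opt},\alpha}_{1,m}$ has a transcendental Fourier coefficient.
\end{thm}

We treat all non-Fricke groups at once. If $-1\notin K$, there is a unique optimal form $\phi_K$ for which $C_{\phi_K}(1,a)$ is $1$ on $K$, is $-1$ on $-K$, and is $0$ elsewhere (Lemma \ref{lem:P}). Both theorems follow from the next statement.

\begin{thm}\label{main}
Let $K<O_m$ with $-1\notin K$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\Gamma_K$ has genus zero.
\item[(2)] $\phi_K$ is a mock Jacobi theta function.
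\item[(3)] A positive integer multiple of $\phi_K$ has integer Fourier coefficients.
\item[(4)] All Fourier coefficients of $\phi_K$ are algebraic.
\end{enumerate}
\end{thm}

We mention the closest work besides \cite{CD20}. Alfes-Neumann and Schwagenscheidt \cite{AS18} showed that the Millson theta lift takes modular functions to mock modular forms with unary theta shadows. This is close in spirit to (1)$\Rightarrow$(2). Bruinier and Schwagenscheidt \cite{BS17} used that lift to prove rationality results. Denominator bounds for mock modular forms with unary theta shadows are due to Dabholkar--Murthy--Zagier \cite{DMZ12} and, in sharper form, to Li--Schwagenscheidt \cite{LS22}. The auxiliary form in our proof of (1)$\Rightarrow$(3) follows the construction in \cite[\S9]{DMZ12}.

\subsection{Methods}

A multiple $P$ of the shadow of $\phi_K$ represents the functional $f\mapsto\sum_{a\in K}c_f(1,a)$ on cusp forms of weight $\frac32$. We pair cusp forms with a theta kernel $\Theta$, which is a closed $1$-form on the upper half-plane, and we evaluate $\Theta$ in two ways.

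Poisson summation shows that $g$ lifts to a modular form $G_g$ of weight two, whose constant terms are inner products of $g$ with unary theta series. Since there are no cusp forms of weight two in genus zero, this gives (1)$\Rightarrow$(2). Termwise integration shows that the periods of $\Theta$ are cusp forms with integer coefficients, so the periods of $G_P$ have integer real part. If $P$ has theta type then $\exp(2\pi i\int G_P)$ is a product of powers of Siegel functions, and this forces the imaginary parts to vanish. The product therefore descends to the modular curve, where it has a single zero. This gives (2)$\Rightarrow$(1) and answers Question \ref{q1}.

The argument replaces the Skoruppa--Zagier correspondence, the Waldspurger type formula, the theory of newforms, and the theorems of Vign\'eras and Sturm, all of which enter the proof of Theorem \ref{main1} in \cite{CD20}. Like that proof, ours quotes the basic existence, uniqueness and pairing statements collected in Theorem \ref{basic}. Beyond these it uses only classical facts, such as the transformation laws of theta series and Siegel functions. In particular, we prove all that we need about the theta lift.

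The tools are not new. The kernel goes back to Shintani \cite{Shi75} and Niwa \cite{Niw75}, and we unfold it as in \cite{Niw75,Bor98}. That its periods are generating series of intersection numbers is due to Kudla--Millson \cite{KM90} and, for Jacobi forms, to Skoruppa \cite{Sko90,Sko91}. We compute them with the error function, as Zwegers does in \cite{Zwe02}. Our contribution is to use these periods to construct the principal modulus.

The implication (4)$\Rightarrow$(1) is deeper, and is not needed for Theorem \ref{main1}. There we follow the strategy of \cite{CD20} and quote the same theorems of Bruinier--Ono, Gross--Zagier and Bump--Friedberg--Hoffstein. The saving in that part is that Jacobi newforms and the Waldspurger type formula drop out.

\subsection{Overview}

Notation is collected in \S\ref{sec:not}. In \S\ref{sec:jac} we reduce Theorems \ref{main1} and \ref{main2} to Theorem \ref{main}, and carry out the two computations with the kernel. Theorem \ref{main} is proved in \S\ref{sec:mjt}.

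\section{Notation Guide}\label{sec:not}

\begin{list}{}{\itemsep 0pt \labelwidth 11ex \leftmargin 13ex}
\item[$\ex(\cdot)$, $q$, $\zeta$] $\ex(t)=e^{2\pi it}$, $q=\ex(\tau)$ and $\zeta=\ex(z)$.
\item[$\tau$, $w$] Two variables $\tau=u+iv$ and $w=x+iy$ in the upper half-plane $\HH$.
\item[$a(n)$] For an exact divisor $n$ of $m$, the element of $O_m$ that is $-1$ modulo $2n$ and $1$ modulo $2m/n$. Each element of $O_m$ is $a(n)$ for a unique $n$.
\item[$W_n$] The set of matrices $\frac1{\sqrt n}\sm{an}{b}{cm}{dn}$ of determinant $1$, with $a,b,c,d\in\ZZ$.
\item[$\Gamma_K$, $X_K$] The union of the $W_n$ with $a(n)\in K$, and its compact modular curve. The cusp $\infty$ has width $1$. It is equivalent to the cusp $0$ only if $-1\in K$.
\item[$\cF$] The standard fundamental domain for $\SL_2(\ZZ)$.
\item[$F\cdot a$] For $F=(F_r)_{r\bmod 2m}$ and $a\in O_m$, the vector $(F_{ra})$. We call $F$ \emph{odd} if $F_{-r}=-F_r$.
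\item[$\theta_m$] The vector of series $\theta_{m,r}(\tau,z)=\sum_{n\equiv r\bmod 2m}q^{n^2/4m}\zeta^n$.
\item[$\theta^1$] The vector of series $\theta^1_r(\tau)=\sum_{n\equiv r\bmod 2m}nq^{n^2/4m}$.
\item[$\cQ_r$] The integral forms $Q=[A,B,C]=AX^2+BXY+CY^2$ with $m\mid A$ and $B\equiv r\bmod 2m$. We put $D(Q)=B^2-4AC$ and $Q|\sm abcd=Q(aX+bY,cX+dY)$.
\item[$Q_w$] The real number $(A|w|^2+Bx+C)/y$.
\end{list}

\section{Jacobi Forms}\label{sec:jac}

We recall mock Jacobi forms in \S\ref{sec:mock}, construct the theta lift in \S\ref{sec:lift}, and compute its periods in \S\ref{sec:per}. From now on $K$ is a subgroup of $O_m$ with $-1\notin K$.

\subsection{Mock Jacobi Forms}\label{sec:mock}

For $\gamma=\sm abcd\in\SL_2(\ZZ)$ and a choice of $\sqrt{c\tau+d}$, there is a unitary matrix $\varrho(\gamma)$, commuting with $O_m$, such that
\begin{equation}\label{theta}
\theta_m\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\sqrt{c\tau+d}\;\ex\Big(\frac{mcz^2}{c\tau+d}\Big)\varrho(\gamma)\theta_m(\tau,z)
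\end{equation}
(see \cite[\S5]{EZ85}). For vector-valued functions of $\tau$ put $(F|\gamma)(\tau)=(c\tau+d)^{-3/2}\varrho(\gamma)^{-1}F(\gamma\tau)$. Let $S$ be the space of holomorphic functions $g$ that are invariant under this action and have expansions $g_r=\sum_{D>0}c_g(D,r)q^{D/4m}$. It contains $\theta^1$. The Petersson product
\[
\langle f,g\rangle=\int_{\cF}\sum_r f_r\overline{g_r}\,v^{-1/2}\,du\,dv
\]
is $O_m$-invariant, and is real on the subspace $S_\RR$ of forms with real coefficients. For $g\in S$ set
\[
g^*(\tau)=\frac1{\sqrt{4m}}\int_0^\infty\overline{g(\tau+it)}\,(2v+t)^{-1/2}\,dt .
\]

A holomorphic function \eqref{phi}, with $C_\phi(D,r)=0$ for large $D$, is a \emph{mock Jacobi form} with \emph{shadow} $g\in S$ if $\sum_r(h_r+g^*_r)\theta_{m,r}$ transforms as a Jacobi form of weight $1$ and index $m$. Equivalently, $\hat h=h+g^*$ satisfies $\hat h(\gamma\tau)=\sqrt{c\tau+d}\,\overline{\varrho(\gamma)}\hat h(\tau)$. Taking $\gamma=-I$ shows that $g$ and $h$ are odd. In \cite{CD20} the shadow is also written as the skew-holomorphic Jacobi form $\sum_r\overline{g_r}\theta_{m,r}$.

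We quote three standard facts. The first is from \cite{Sko85} (see also \cite[Theorem 5.7]{EZ85}). The others are cases of Propositions 3.11 and 3.5 of \cite{BF04}, and come from Serre duality and Stokes' theorem.

\begin{thm}[Skoruppa, Bruinier--Funke]\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] Every holomorphic Jacobi form of weight $1$ and index $m$ for $\SL_2(\ZZ)$ is zero.
\item[(b)] Every odd function on $O_m$ equals $a\mapsto C_\phi(1,a)$ for some optimal $\phi$.
\item[(c)] There is a real constant $\kappa\ne0$, depending only on $m$, such that if $\phi$ has shadow $g$ then $\langle f,g\rangle=\kappa\sum_r\sum_{D>0}C_\phi(D,r)c_f(D,r)$ for all $f\in S$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:P}
A mock Jacobi form is determined by its coefficients with $D>0$. The form $\phi_K$ exists and has real coefficients. A non-zero multiple $P\in S_\RR$ of its shadow is fixed by $K$ and satisfies
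\begin{equation}\label{P}
\langle f,P\rangle=\sum_{a\in K}c_f(1,a)\qquad(f\in S).
\end{equation}
\end{lem}

\begin{proof}
If the coefficients with $D>0$ vanish, then the shadow vanishes by (c), and the form vanishes by (a). Existence of $\phi_K$ is (b). The action of $K$ and the conjugation $\phi\mapsto\overline{\phi(-\bar\tau,-\bar z)}$ preserve its defining conditions. So $\phi_K$ and its shadow are fixed by $K$ and have real coefficients. Dividing the shadow by $2\kappa$ gives \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}, given Theorem \ref{main}]
If $\alpha(-1)=1$ then $\JJ^{{\rm opt},\alpha}_{1,m}=0$, since $h$ is odd. Otherwise $O_m=K\sqcup-K$ for $K=\ker(\alpha)$. By Lemma \ref{lem:P} the space $\JJ^{{\rm opt},\alpha}_{1,m}$ contains $\phi_K$, and each of its elements satisfies $\phi=C_\phi(1,1)\phi_K$. So Theorem \ref{main1} is (1)$\Leftrightarrow$(2), and Theorem \ref{main2} is (2)$\Rightarrow$(3) together with (4)$\Rightarrow$(2).
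\end{proof}

\subsection{Theta Lifts}\label{sec:lift}

Direct substitution gives $Q_{\gamma w}=(Q|\gamma)_w$ for $\gamma\in\SL_2(\RR)$, and $\cQ_r|\gamma=\cQ_{ra(n)}$ for $\gamma\in W_n$. The quadratic form $Q\mapsto D(Q)+2Q_w^2$ is positive definite, because at $w=i$ it is $2A^2+B^2+2C^2$. Put $E(t)=\int_0^te^{-\pi s^2}ds$, write $\dd$ for the exterior derivative in $w$, and define a vector $\Theta$ of $1$-forms by
\begin{equation}\label{kernel}
\Theta_r=\sum_{Q\in\cQ_r}q^{D(Q)/4m}\,\dd E\big(\sqrt{v/m}\,Q_w\big).
\end{equation}
The terms decay like $\exp(-\pi v(D(Q)+2Q_w^2)/2m)$, so the series converges locally uniformly. For $\gamma\in W_n$, pullback in $w$ gives $\gamma^*\Theta=\Theta\cdot a(n)$.

For $\sigma\in\SL_2(\ZZ)$ the set $\cQ_r|\sigma$ is a union of cosets of $2m\ZZ^3$. Let $\Omega^\sigma_{r,B}$ be the density of the integers $C$ with $[0,B,C]\in\cQ_r|\sigma$. This defines a rational $2m\times2m$ matrix $\Omega^\sigma$, and we set $\theta^\sigma=\Omega^\sigma\theta^1$.

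\begin{lem}\label{lem:kernel}
Let $F_n=e^{-\pi mn^2y^2/v}\theta_m(\tau,nx)$. Then
\begin{equation}\label{poincare}
\Theta=\theta^1\,\dd x+\sum_{n\ge1}\frac1{2\pi in}\sum_\gamma\dd(F_n|\gamma),
\end{equation}
where $\gamma\in\SL_2(\ZZ)$ runs over one matrix for each coprime bottom row $(c,d)$. In particular $\Theta|\gamma=\Theta$ for all $\gamma\in\SL_2(\ZZ)$. For each $\sigma\in\SL_2(\ZZ)$ we have $\theta^\sigma\in S_\RR$ and
\begin{equation}\label{cusp}
\sigma^*\Theta=\theta^\sigma\,\dd x+O(v/y^2)\qquad(\tau\in\cF,\ w\in\HH),
\end{equation}
where the bound applies to the coefficients of $\dd x$ and $\dd y$.
\end{lem}

\begin{proof}
Regard the summand of \eqref{kernel} as a function of a real variable $C$. We compute its Fourier transform at $k\in\RR$. Put
\[
j=A/m,\qquad \xi=j\tau+k,\qquad p=A|w|^2+Bx,\qquad s=v/(my^2).
\]
If $\xi\neq0$, an integration by parts shows that the transform is $\dd\Psi/(2\pi i\xi)$, where
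\begin{align*}
\Psi&=q^{B^2/4m}\int_\RR\sqrt s\,e^{-\pi s(C+p)^2}\ex(-\xi C)\,dC
=q^{B^2/4m}\ex(p\xi)\,e^{-\pi\xi^2/s}\\
&=q^{B^2/4m}\ex\big((Ax^2+Bx)\xi\big)\,e^{-\pi my^2|\xi|^2/v}.
\end{align*}
The last step uses $\xi-\bar\xi=2ijv$. Thus the transform is
\begin{equation}\label{ft}
\Psi\cdot\big((2Ax+B)\,\dd x+imy\bar\xi v^{-1}\dd y\big),\qquad\text{with}\quad
|\Psi|=e^{-\pi v(2Ax+B)^2/2m}\,e^{-\pi my^2|\xi|^2/v}.
\end{equation}
By continuity this also holds for $\xi=0$.

The form $\sigma^*\Theta_r$ is the sum \eqref{kernel} taken over $\cQ_r|\sigma$. Poisson summation in $C$ turns it into a sum of the terms \eqref{ft} over $B\in\ZZ$ and $(j,k)\in\frac1{2m}\ZZ^2$, with bounded weights. The terms with $j=k=0$ give $\theta^\sigma_r\,\dd x$. For $\tau\in\cF$ we have $v>\frac12$ and $|\xi|^2\ge\frac12(j^2+k^2)$. So for any other $(j,k)$, the sum over $B$ of the absolute values is $O(e^{-y^2(j^2+k^2)/v})$. Summing over $(j,k)\neq(0,0)$ gives \eqref{cusp}. The same estimate holds at any fixed $\tau\in\HH$, with constants depending on $\tau$.

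For $\sigma=I$ the sum runs over $(j,k)\in\ZZ^2$ and $B\equiv r\bmod 2m$, with all weights equal to $1$. Write $(j,k)\neq(0,0)$ as $n(c,d)$, with $n\ge1$ and $c,d$ coprime. Then \eqref{theta} with $z=x\xi$ gives
\[
\sum_{B\equiv r}\Psi=e^{-\pi my^2|\xi|^2/v}\ex(mjx^2\xi)\,\theta_{m,r}(\tau,x\xi)=(c\tau+d)(F_n|\gamma)_r .
\]
As $\xi=n(c\tau+d)$, this proves \eqref{poincare}. Each $F_n$ is fixed by $\sm1101$, so \eqref{poincare} is invariant under $\SL_2(\ZZ)$. Letting $y\to\infty$ in $\sigma^*\Theta$ shows that $\theta^\sigma$ is invariant too.
\end{proof}

The next result is a case of the Shimura lift.

\begin{prop}\label{prop:lift}
Let $g\in S_\RR$ be fixed by $K$, and set
\begin{equation}\label{G}
G_g(w)=\langle g,\theta^1\rangle+4\sqrt m\sum_{B,n\ge1}c_g(B^2,B)\ex(nBw).
\end{equation}
Then $\langle g,\Theta\rangle=\Re(G_g\,\dd w)$. The function $G_g$ is a modular form of weight $2$ for $\Gamma_K$, and for $\sigma\in\SL_2(\ZZ)$ the constant term of $G_g|_2\sigma$ is $\langle g,\theta^\sigma\rangle$.
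\end{prop}

\begin{proof}
The coefficients of a cusp form grow at most polynomially, so \eqref{G} converges. The absolute bounds above and the exponential decay of $g$ allow us to insert \eqref{poincare} and unfold. Since $\gamma$ and $-\gamma$ both occur,
\begin{align*}
\Big\langle g,\frac1{2\pi in}\sum_\gamma F_n|\gamma\Big\rangle
&=\frac i{\pi n}\sum_{B\ne0}c_g(B^2,B)\ex(-nBx)\int_0^\infty e^{-\pi B^2v/m-\pi mn^2y^2/v}\,\frac{dv}{\sqrt v}\\
&=\frac{2\sqrt m}{\pi n}\sum_{B\ge1}\frac{c_g(B^2,B)}B\,\Im\ex(nBw).
\end{align*}
Here we used that the integral is $\sqrt m\,|B|^{-1}e^{-2\pi n|B|y}$ and that $g$ is odd. Applying $\dd$ and summing over $n$ gives the first claim.

For $\gamma\in W_n\subset\Gamma_K$ we have $\gamma^*\langle g,\Theta\rangle=\langle g,\Theta\cdot a(n)\rangle=\langle g,\Theta\rangle$. A holomorphic $1$-form is determined by its real part, so $G_g\,\dd w$ is $\Gamma_K$-invariant. Finally, \eqref{cusp} shows that $G_g|_2\sigma\to\langle g,\theta^\sigma\rangle$ as $y\to\infty$.
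\end{proof}

\subsection{Periods}\label{sec:per}

We now integrate \eqref{kernel} term by term, and apply the result to the form $P$ of Lemma \ref{lem:P}.

\begin{prop}\label{prop:per}
For every $\gamma\in\Gamma_K$, the real part of $\int_w^{\gamma w}G_P\,\dd w$ is an integer.
\end{prop}

\begin{proof}
The integral is independent of $w$. Choose $w$ so that $Q_w\ne0$ for every integral $Q\ne0$, and put
\[
\vartheta=\sum_{a\in K}\int_w^{\gamma w}\Theta\cdot a .
\]
This function of $\tau$ is fixed by $K$, and by $\SL_2(\ZZ)$ according to Lemma \ref{lem:kernel}.

Write $E(t)=\frac12\sgn(t)+R(t)$, so that $|R(t)|\le e^{-\pi t^2}$. The series
\[
\sum_{a\in K}\sum_{Q\in\cQ_{ra}}q^{D(Q)/4m}R\big(\sqrt{v/m}\,Q_w\big)
\]
converges absolutely. It has the same value at $w$ and at $\gamma w$, since $\gamma$ permutes its terms. Therefore
\[
\vartheta_r=\sum_{a\in K}\sum_{Q\in\cQ_{ra}}\frac{\sgn Q_{\gamma w}-\sgn Q_w}2\;q^{D(Q)/4m},
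\]
again with absolute convergence. If $Q\neq0$ and $D(Q)\le0$, then $Q_w$ vanishes nowhere on $\HH$, because $D(Q)+2Q_w^2>0$. So only terms with $D(Q)>0$ contribute. Thus $\vartheta$ belongs to $S$ and has integer coefficients. By Proposition \ref{prop:lift} and \eqref{P},
\[
\Re\int_w^{\gamma w}G_P\,\dd w=\frac{\langle P,\vartheta\rangle}{\#K}=c_\vartheta(1,1)\in\ZZ.\qedhere
\]
\end{proof}

\section{Mock Jacobi Theta Functions}\label{sec:mjt}

After a lemma on forms of theta type in \S\ref{sec:type}, we prove (1)$\Leftrightarrow$(2) in \S\ref{sec:class}, (1)$\Rightarrow$(3) in \S\ref{sec:rat}, and (4)$\Rightarrow$(1) in \S\ref{sec:trans}. As (3)$\Rightarrow$(4) is trivial, this proves Theorem \ref{main}.

\subsection{Theta Type Forms}\label{sec:type}

The following lemma is essentially a special case of a theorem of Vign\'eras \cite{Vig77}. We prove it by the distributional method that Kahane and Mandelbrojt \cite{KM58} applied to Hamburger's theorem.

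\begin{lem}\label{lem:periodic}
Let $g\in S$ have theta type. Put $\beta_r(n)=c_g(n^2,r)/n$ for integers $n\ne0$, and $\beta_r(0)=0$. Then $\beta_r(n+2m)=\beta_r(n)$ for all $n$.
\end{lem}

\begin{proof}
The measure $\nu_r=\sum_n\beta_r(n)\delta_{n/\sqrt{2m}}$ is an odd tempered distribution. Its value on $f_\tau(t)=te^{\pi i\tau t^2}$ is $\sqrt{2/m}\,g_r(\tau)$. The Fourier transform of $f_\tau$ is a constant multiple of $\tau^{-3/2}f_{-1/\tau}$. So the transformation law of $g$ under $\tau\mapsto-1/\tau$ gives constants $M_{rs}$ such that $\widehat{\nu_r}-\sum_sM_{rs}\nu_s$ annihilates every $f_\tau$.

Differentiating at $\tau=i$, we see that this distribution annihilates every $t^{2k+1}e^{-\pi t^2}$. Being odd, it annihilates all Hermite functions, and so is zero. Hence $\widehat{\nu_r}$ is a measure on $\frac1{\sqrt{2m}}\ZZ$, and multiplication by $\ex(\sqrt{2m}\,t)$ does not change it. This says that $\nu_r$ is invariant under translation by $\sqrt{2m}$.
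\end{proof}

\subsection{Classification}\label{sec:class}

Let $V\subset S_\RR$ be the real span of the forms $\theta^\sigma\cdot a$, for $\sigma\in\SL_2(\ZZ)$ and $a\in O_m$. It is stable under $O_m$, and all its elements have theta type.

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
Let $g$ be the component of $P$ orthogonal to $V$. It is fixed by $K$. By Proposition \ref{prop:lift}, $G_g$ is a cusp form of weight $2$ for $\Gamma_K$. The genus is zero, so $G_g=0$, and the coefficient of $\ex(w)$ in \eqref{G} gives $c_g(1,1)=0$. By \eqref{P},
\[
\langle g,g\rangle=\langle g,P\rangle=\#K\cdot c_g(1,1)=0 .
\]
Thus $P\in V$.
\end{proof}

For the converse we use the Siegel functions
\[
\mathfrak g_s(w)=\ex\big(mB_2(\tfrac s{2m})w\big)\prod_{\substack{n>0\\ n\equiv s\bmod 2m}}(1-\ex(nw))\prod_{\substack{n>0\\ n\equiv -s\bmod 2m}}(1-\ex(nw))\qquad(0<s<2m),
\]
where $B_2(t)=t^2-t+\frac16$. A power of $\mathfrak g_s$ is a modular function \cite[Chapter 2]{KL81}. So $|\mathfrak g_s|$ is invariant under a subgroup of finite index in $\SL_2(\ZZ)$.

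\begin{proof}[Proof of (2)$\Rightarrow$(1)]
Apply Lemma \ref{lem:periodic} to $P$, and put $b(n)=4\sqrt m\,\beta_n(n)$. Then $b$ is real and periodic modulo $2m$, with $b(0)=0$. It is even, since $\beta_r(n)$ is odd in both $r$ and $n$. Using principal branches, define
\begin{equation}\label{U}
U(w)=\ex(w)\prod_{n\ge1}(1-\ex(nw))^{-b(n)} .
\end{equation}
This function is holomorphic and nowhere zero on $\HH$. Since $-1\notin K$, equation \eqref{P} gives $\langle P,\theta^1\rangle=1$. Comparing with \eqref{G}, we find $U'/U=2\pi iG_P$.

We first show that $U$ is $\Gamma_K$-invariant. We have $U(\gamma w)=\chi(\gamma)U(w)$ for the character $\chi(\gamma)=\ex(\int_w^{\gamma w}G_P\,\dd w)$. By Proposition \ref{prop:per} its values are positive real numbers. The properties of $b$ give
\[
|U|=e^{\lambda y}\prod_{0<s<2m}|\mathfrak g_s|^{-b(s)/2}
\]
for some real $\lambda$. So for $\gamma$ in a subgroup of finite index, $\chi(\gamma)=e^{\lambda(\Im\gamma w-\Im w)}$ for all $w$. Choosing $w$ with $\Im\gamma w=\Im w$ gives $\chi(\gamma)=1$. A positive character of finite order is trivial, so $U$ is invariant.

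Next we find the zeros of $U$ on $X_K$. Let $\sigma\in\SL_2(\ZZ)$. By Proposition \ref{prop:lift} and \eqref{P}, as $y\to\infty$ the function $U(\sigma w)$ is asymptotic to a non-zero multiple of $\ex(\lambda_\sigma w)$, where
\[
\lambda_\sigma=\langle P,\theta^\sigma\rangle=\sum_{r\in K}\big(\Omega^\sigma_{r,1}-\Omega^\sigma_{r,-1}\big).
\]
Thus $U$ is meromorphic on $X_K$. If it vanishes at $\sigma\infty$ then $\lambda_\sigma>0$, so $Q|\sigma=[0,1,C]$ for some $r\in K$, $Q\in\cQ_r$ and $C\in\ZZ$. Replacing $\sigma$ by $\sigma\sm1{-C}01$, we may take $C=0$. Writing $\sigma=\sm abcd$, we then have
\[
Q=[-cd,\ ad+bc,\ -ab].
\]
As $m\mid cd$, the number $n=\gcd(m,d)$ is an exact divisor of $m$, and $m/n$ divides $c$. From $ad+bc=2ad-1=2bc+1$ we get $r=a(n)$. So the matrix $\frac1{\sqrt n}\sm{an}b{cn}d\in W_n$ lies in $\Gamma_K$, and it takes $\infty$ to $\sigma\infty$.

Hence $U$ vanishes only at the cusp $\infty$, where its zero is simple by \eqref{U}. It therefore has degree one, and $X_K$ is a sphere.
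\end{proof}

This completes the proof of Theorem \ref{main1}.

\begin{rmk}
The proof shows that $1/U$ is a principal modulus for $\Gamma_K$. For $m=2$ one has $P=3\sqrt2\,\theta^1$. Then $b(n)$ is $24$ for odd $n$ and $0$ for even $n$, so $1/U=\eta(w)^{24}/\eta(2w)^{24}$.
\end{rmk}

\subsection{Rationality}\label{sec:rat}

To answer Question \ref{q2} we use two standard facts. First, the ring of weak Jacobi forms is generated by $E_4$, $E_6$ and the forms $\varphi_{0,1}$, $\varphi_{-2,1}$, $\varphi_{-1,2}$, whose subscripts give weight and index \cite[\S9]{EZ85}. These generators have integer coefficients, $\varphi_{0,1}(\tau,0)=12$, and
\[
\frac{\varphi_{-1,2}}{\varphi_{-2,1}}=\frac{\zeta+1}{\zeta-1}\prod_{n\ge1}\frac{(1-q^n)^2(1-q^n\zeta^2)(1-q^n\zeta^{-2})}{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}.
\]
Second, consider the Appell--Lerch sum
\[
\mu_m=\sum_{k\in\ZZ}q^{mk^2}\zeta^{2mk}\,\frac{q^k\zeta+1}{q^k\zeta-1}.
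\]
For a suitable non-zero multiple $g$ of $\theta^1$, the function $\mu_m+\sum_rg_r^*\theta_{m,r}$ transforms as a Jacobi form of weight $1$ and index $m$ (see \cite[Chapter 3]{Zwe02} or \cite[\S8]{DMZ12}).

\begin{proof}[Proof of (1)$\Rightarrow$(3)]
Put
\[
\Phi=12^{m-1}\mu_m-\varphi_{0,1}^{m-1}\varphi_{-1,2}/\varphi_{-2,1}.
\]
Both terms satisfy the elliptic transformation law of index $m$. Their only poles are simple poles at $z\in\ZZ\tau+\ZZ$, and their residues at $z=0$ agree. So $\Phi$ is holomorphic. Its expansion in the region $|q|<|\zeta|<1$ has integer coefficients and no negative powers of $q$. Thus $\Phi=\sum_rH_r\theta_{m,r}$ is a mock Jacobi form with integer coefficients, whose shadow is $c\,\theta^1$ with $c\ne0$.

We saw in \S\ref{sec:class} that (1) implies $P\in V$. So $P$ is a linear combination of forms $\Omega\theta^1\in S$ with $\Omega$ an integer matrix. The values of $\theta^1$ span the space of odd vectors, because the $\theta^1_r$ with $0<r<m$ have distinct leading exponents. Comparing the transformation laws of $\theta^1$ and $\Omega\theta^1$, we see that $\Omega$ commutes with each $\varrho(\gamma)$ on that space. Being real, it also commutes there with $\overline{\varrho(\gamma)}$. Hence $\sum_r(\Omega H)_r\theta_{m,r}$ is a mock Jacobi form with integer coefficients and shadow $c\,\Omega\theta^1$.

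Subtracting a linear combination of these forms from $\phi_K$ leaves a form with zero shadow. Its product with a large power of $\Delta=\eta^{24}$ is a weak Jacobi form, and so is a polynomial in the generators above. Altogether $\phi_K=\sum_i\lambda_i\psi_i$ is a finite sum, where $\lambda_i\in\CC$ and the $\psi_i$ are mock Jacobi forms with integer coefficients.

Choose a $\QQ$-linear map $L:\CC\to\QQ$ with $L(1)=1$. The coefficients of $\phi_K$ with $D>0$ are integers, so they agree with those of $\sum_iL(\lambda_i)\psi_i$. By Lemma \ref{lem:P} the two forms are equal. Clearing the denominators of the $L(\lambda_i)$ gives (3).
\end{proof}

\subsection{Transcendence}\label{sec:trans}

Call a fundamental discriminant $D<0$ \emph{admissible} if every prime dividing $2m$ splits in $\QQ(\sqrt D)$. Let $D$ be admissible, let $r^2\equiv D\bmod4m$, and let $N\mid m$. Consider the $\Gamma_0(N)$-classes of positive definite forms $[A,B,C]$ of discriminant $D$ with $N\mid A$ and $B\equiv r\bmod 2N$. The sum of their roots in $\HH$ is the Heegner divisor $Y^N_r$ on $X_0(N)$.

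These classes correspond bijectively to the $\SL_2(\ZZ)$-classes of positive definite forms of discriminant $D$ \cite[\S I.1]{GKZ87}. So the degree of $Y^N_r$ is the class number $h(D)$, and the projection $X_0(m)\to X_0(N)$ takes $Y^m_r$ to $Y^N_r$. The Atkin--Lehner involution $W_{\gcd(n,N)}$ of level $N$ takes $Y^N_r$ to $Y^N_{ra(n)}$. Write $J_0(N)$ for the Jacobian of $X_0(N)$. We quote two theorems.

\begin{thm}[Bruinier--Ono]\label{BO}
Let $\phi$ be an optimal form with real coefficients, such that the $C_\phi(1,a)$ are integers. Let $D$ be admissible and $r^2\equiv D\bmod 4m$. If $C_\phi(Dn^2,rn)$ is algebraic for every $n\geq1$, then the class of $\sum_{a\in O_m}C_\phi(1,a)Y^m_{ra}$ is torsion in $J_0(m)$.
\end{thm}

This is \cite[Proposition 5.2 and Theorems 5.3--5.5]{BO10}, which rest on transcendence results of Waldschmidt and Scholl. The divisor above is the twisted Heegner divisor of that paper. Indeed, on forms of discriminant $D$ the genus character $\chi_D$ is $1$ or $-1$ according as the form is positive or negative definite.

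\begin{thm}[Bump--Friedberg--Hoffstein, Gross--Zagier]\label{GZ}
Let $f$ be a newform of weight $2$ for $\Gamma_0(N)$, with $N\mid m$ and $L(f,1)\ne0$. Then there is an admissible $D$ such that, for $r^2\equiv D\bmod4m$, the class of $Y^N_r-h(D)(\infty)$ has non-zero $f$-component in $J_0(N)(\overline\QQ)\otimes\CC$.
\end{thm}

Here \cite{BFH90} supplies an admissible $D$ for which $L(f\otimes D,s)$ has a simple zero at $s=1$. By \cite[Theorem I.6.3]{GZ86}, the height of the $f$-component is a non-zero multiple of $L(f,1)L'(f\otimes D,1)$.

\begin{proof}[Proof of (4)$\Rightarrow$(1)]
Suppose that $X_K$ has positive genus. The cusps $0$ and $\infty$ are distinct on $X_K$, so their difference is not principal. By Abel's theorem, some cusp form of weight $2$ for $\Gamma_K$ has non-zero integral from $0$ to $i\infty$. Hence the functional
\[
I(F)=\sum_{a(n)\in K}\int_0^{i\infty}(F|_2W_n)\,\dd w
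\]
is not zero on $S_2(\Gamma_0(m))$.

By \cite{AL70}, that space is spanned by the forms $f_t(w)=tf(tw)$, where $f$ is a newform of level $N$ and $Nt\mid m$. Choose one with $I(f_t)\ne0$. Put $n'=\gcd(n,N)$, and define a character $\epsilon$ of $O_m$ by $f|_2W_{n'}=\epsilon(a(n))f$. Multiplying matrices gives $f_t|_2W_n=\epsilon(a(n))f_{t'}$, with $t'=tn/(n'\gcd(t,n)^2)$. The integral of $f_{t'}$ from $0$ to $i\infty$ does not depend on $t'$, so
\[
I(f_t)=\frac i{2\pi}\,L(f,1)\sum_{a\in K}\epsilon(a).
\]
Therefore $\epsilon$ is trivial on $K$, and $L(f,1)\neq0$. The functional equation then gives $\epsilon(-1)=-1$.

Take $D$ and $r$ from Theorem \ref{GZ}, and call the non-zero component $y_f$. Differences of cusps are torsion, by the Manin--Drinfeld theorem. So the $f$-component of $Y^N_{ra}-h(D)(\infty)$ is $\epsilon(a)y_f$. The divisor attached to $\phi_K$ in Theorem \ref{BO} is $\sum_{a\in K}(Y^m_{ra}-Y^m_{-ra})$, and its image in $J_0(N)$ has $f$-component $2\,\#K\cdot y_f\ne0$. So this divisor is not torsion, and some $C_{\phi_K}(Dn^2,rn)$ is transcendental.
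\end{proof}

\end{document}
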